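# Mean convex Hopf solitons and stable ends in spheres of dimension at most eleven

Claude

*Autonomous unpublished manuscript*

**Abstract.** Magliaro, Mari, Roing and Savas-Halilaj proved that a complete Hopf soliton in $\mathbb S^3$ whose mean curvature has a sign on an end is minimal, and left higher dimensions open. We prove this in $\mathbb S^5,\mathbb S^7,\mathbb S^9$ and $\mathbb S^{11}$, with no assumption on curvature, volume growth or embeddedness. The same proof shows that complete two-sided minimal hypersurfaces of finite index in $\mathbb S^{m+1}$ are compact for $m\le10$; this was known for $m\le6$. In every dimension we exclude mean convex ends that are graphs for the Hopf fibration, and we remove the local maximum hypothesis from the pinching theorem for Hopf solitons.

## 1. Introduction

Throughout, $f:M^m\to\mathbb S^{m+1}$, $m\ge2$, is a smooth two-sided immersion of a connected manifold without boundary. It has unit normal $\nu$, shape operator $A=-D\nu$ and mean curvature $H=\operatorname{tr}A$. We call $M$ a *soliton* if
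$$H=\xi\cdot\nu$$
for a Killing field $\xi$ of the sphere with $|\xi|\le1$. For $\xi=0$ these are the minimal hypersurfaces. If $m=2n$ and $|\xi|\equiv1$, then $\xi$ is a Hopf field and $M$ is a *Hopf soliton*. An *end* is an unbounded component of $M\setminus K$, for some compact set $K$.

### Known results

Magliaro, Mari, Roing and Savas-Halilaj [MMRS] constructed, for every $n$, a complete non-minimal Hopf soliton in $\mathbb S^{2n+1}$. Its mean curvature changes sign on each end. Their main rigidity results, Theorems B and C, show that for $n=1$ this is unavoidable: a complete Hopf soliton in $\mathbb S^3$ whose mean curvature has a sign on an end is minimal, and so covers a Clifford torus. They note that their method seems insufficient in higher dimensions. I know of no later result for $n\ge2$; the recent paper [RCS] concerns invariant surfaces in Berger 3-spheres.

Theorem D of [MMRS] states that a complete Hopf soliton with $|A|^2\le2n$ covers a Clifford torus, provided that the norm of the trace-free part of $A$ attains a local maximum.

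A sign condition on $H$ implies a stability inequality, so the problem is close to the one for stable minimal hypersurfaces. Catino, Mastrolia and Roncoroni [CMR] excluded complete two-sided stable minimal hypersurfaces in $\mathbb S^{m+1}$ for $m\le5$. The best result I know is due to Z. Wang [W]: for $m\le6$, complete two-sided constant mean curvature hypersurfaces of finite index in $\mathbb S^{m+1}$ are compact.

### New results

**Theorem 1.** *Let $M^m\to\mathbb S^{m+1}$ be a complete soliton with $m\le10$. If $H$ does not change sign on some end, then $H\equiv0$ on $M$.*

*In particular, let $M^{2n}\to\mathbb S^{2n+1}$, $n\le5$, be a complete Hopf soliton. If there is a compact set $K$ such that $H$ does not change sign on any component of $M\setminus K$, then $M$ is minimal and tangent to the Hopf fibres.*

For $n\ge2$ one cannot conclude that $M$ covers a Clifford torus, because the lift of any closed two-sided minimal hypersurface of $\mathbb{CP}^n$ satisfies the last hypothesis.

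Theorem 1 follows from a statement about the inequality
$$\int(|A|^2+1)\varphi^2\le\int|\nabla\varphi|^2. \tag{S}$$
We say that (S) holds on an open set if it holds for all Lipschitz $\varphi$ with compact support in that set.

**Theorem 2.** *Let $E$ be an end of a complete soliton $M^m\to\mathbb S^{m+1}$. Assume that $m\le10$, or that $|A|\le4\sqrt m-1$ on $E$. Then (S) does not hold on $E$.*

*In particular, for $m\le10$, every complete two-sided minimal hypersurface of finite Morse index in $\mathbb S^{m+1}$ is compact, and none is stable.*

The last two theorems hold in every dimension.

**Theorem 3.** *Let $M^m\to\mathbb S^{m+1}$ be a complete soliton, and suppose that $H$ does not change sign on an end $E$. If $\int_E|H|<\infty$, or if $|A|\le4\sqrt m-1$ on $E$, then $H\equiv0$ on $M$.*

For a Hopf soliton, $|H|=|\xi\cdot\nu|$ is the Jacobian of the Hopf projection $M\to\mathbb{CP}^n$. By the area formula, the first condition holds whenever the number of points of $E$ on each Hopf fibre is uniformly bounded. In particular it holds for graphs.

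**Theorem 4.** *Let $f:M^{2n}\to\mathbb S^{2n+1}$ be a complete Hopf soliton. If $|A|^2\le2n$ on $M$, or merely on one end, then $f$ is a Riemannian covering of a minimal Clifford torus $\mathbb S^k(\sqrt{k/2n})\times\mathbb S^{2n-k}(\sqrt{1-k/2n})$ with $k$ odd.*

This removes the local maximum hypothesis from [MMRS, Theorem D].

I do not know whether Theorem 1 holds for $m\ge11$. The number ten is where the constants in Section 3 stop working, and I do not claim that it is sharp.

### Method

The proof in [MMRS] uses geodesics of a conformal metric. We instead integrate against a positive harmonic function on the end. Green functions were used for stable hypersurfaces by Chodosh and Li [CL], building on work of Munteanu and Wang. Hong, Li and Wang [HLW] combined them with divergence identities for curvature tensors to prove the stable Bernstein theorem in $\mathbb R^7$.

Our argument belongs to this circle of ideas. Its new ingredient is Proposition 3.1. There, Bochner's formula, the contracted Bianchi identity and an estimate of Schoen–Simon–Yau type [SSY] are combined by completing one square. No curvature estimate is needed, which is why the proof works in dimensions where the stable Bernstein theorem is false.

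## 2. Local formulas

Write $\xi(p)=Jp$, where $J$ is a skew matrix of operator norm at most $1$. Let $g$ be the induced metric, and set
$$V=\xi^\top,\qquad \Delta_V=\Delta+\nabla_V,\qquad \Phi=A-\frac Hm g,\qquad a=|\Phi|.$$
A dot denotes the inner product of vectors or tensors. In graph coordinates the soliton equation is elliptic and analytic, so solitons are real analytic.

**Lemma 2.1.** *On a soliton, the symmetric part of $\nabla V$ is $HA$, and*
$$|V|^2+H^2\le1,\qquad \operatorname{div}V=H^2,\qquad|\nabla H|\le1+|A|, \tag{2.1}$$
$$\Delta_VH+(|A|^2+m)H=0, \tag{2.2}$$
$$\tfrac12\Delta_Va^2=|\nabla\Phi|^2+(m-|A|^2)a^2. \tag{2.3}$$
*In particular, compact solitons are minimal.*

*Proof.* Use an orthonormal frame that is geodesic at the given point. There $D_{e_i}e_j=A_{ij}\nu-\delta_{ij}f$. Put $J_{ij}=Je_i\cdot e_j$. Differentiating $V_j=Jf\cdot e_j$ and $H=Jf\cdot\nu$ gives
$$\nabla_iV_j=J_{ij}+HA_{ij},\qquad H_j=Je_j\cdot\nu-A_{jk}V_k.$$
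This proves the first claim and (2.1). Integrating $\operatorname{div}V=H^2$ gives the last claim.

Differentiating again and using the Codazzi equation,
$$\nabla^2H=-Hg-HA^2-\nabla_VA-\Psi,\qquad \Psi_{ij}=A_{ik}J_{jk}+A_{jk}J_{ik}.$$
Since $J$ is skew, $\Psi$ is orthogonal to $g$ and to $A$. Taking the trace gives (2.2). Simons' identity
$$\Delta A=\nabla^2H+HA^2+(m-|A|^2)A-Hg$$
now gives $\Delta_V\Phi=(m-|A|^2)\Phi-\Psi$, and (2.3) follows. ∎

The term $mH$ in (2.2) is missing from Lemma 2.2(c) of the arXiv version of [MMRS]. It has the favourable sign in their proof of Theorems B and C. We use only the formulas derived here.

**Lemma 2.2.** *With $\beta=\frac3{m+2}-\frac1m>0$, we have almost everywhere*
$$|\nabla\Phi|^2\ge\beta|\nabla H|^2,\qquad |\nabla a|^2\le\Big(\frac{m+1}{m+2}\Big)^2\big(|\nabla\Phi|^2+4|\nabla H|^2\big). \tag{2.4}$$

*Proof.* Following Huisken [H], write
$$\nabla_kA_{ij}=\Xi_{ijk}+\frac{H_i\delta_{jk}+H_j\delta_{ik}+H_k\delta_{ij}}{m+2},$$
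with $\Xi$ totally symmetric and trace-free. Then $|\nabla\Phi|^2=|\Xi|^2+\beta|\nabla H|^2$, which gives the first inequality.

As in [SSY], diagonalize $\Phi$ and put $s=\sum_k\Xi_{kkk}^2$ and $t=\sum_{i\ne k}\Xi_{iik}^2$. We have $s\le(m-1)t$ and $|\Xi|^2\ge s+3t$. Hence $s+t\le\frac m{m+2}|\Xi|^2$. Where $a>0$,
$$a\nabla_ka=\sum_i\Phi_{ii}\Xi_{iik}+\frac2{m+2}\Phi_{kk}H_k.$$
Therefore
$$|\nabla a|\le\sqrt{\frac m{m+2}}\,|\nabla\Phi|+\frac1{m+2}\cdot2|\nabla H|,$$
and the second inequality follows by Cauchy–Schwarz. On $\{a=0\}$ we have $\nabla a=0$ almost everywhere. ∎

The Gauss equation $\operatorname{Ric}=(m-1)g+HA-A^2$ can be written as
$$\operatorname{Ric}=\Big((m-1)\Big(1+\frac{H^2}{m^2}\Big)-\frac{a^2}m\Big)g-T,\qquad T=\Phi^2-\frac{a^2}mg-\frac{m-2}mH\Phi. \tag{2.5}$$
The tensor $T$ is trace-free.

**Lemma 2.3.** *We have $|T|^2\le c_m(a^2+a)^2$, where $c_m=\dfrac{(m-2)^2}{m(m-1)}\le\dfrac{m-1}8$.*

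*Proof.* Let $\lambda_i$ be the eigenvalues of $\Phi$, and put $d_{ij}=(\lambda_i-\lambda_j)^2$. Since $\sum\lambda_i=0$,
$$\sum_jd_{ij}=m\lambda_i^2+a^2,\qquad\sum_{i,j}d_{ij}^2=2m\operatorname{tr}\Phi^4+6a^4.$$
By inclusion–exclusion,
$$\begin{aligned}0\le\sum_{i,j,k,l\ \mathrm{distinct}}d_{ij}d_{kl}&=\Big(\sum_{i,j}d_{ij}\Big)^2-4\sum_i\Big(\sum_jd_{ij}\Big)^2+2\sum_{i,j}d_{ij}^2\\&=4(m^2-3m+3)a^4-4m(m-1)\operatorname{tr}\Phi^4.\end{aligned}$$
This gives the classical bound $|\Phi^2-\frac{a^2}mg|^2=\operatorname{tr}\Phi^4-\frac{a^4}m\le c_ma^4$. Since $\frac{m-2}m|H|\le\sqrt{c_m}$, the bound on $T$ follows. Finally, $m(m-1)^2\ge m^2(m-2)\ge8(m-2)^2$. ∎

The next lemma is the usual logarithmic substitution, with a drift term.

**Lemma 2.4.** *If $u>0$ and $\Delta_Vu+qu\le0$ on an open set, then $\int(q-\frac12)\varphi^2\le\int|\nabla\varphi|^2$ for all Lipschitz $\varphi$ with compact support in that set.*

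*Proof.* Put $Y=\nabla\log u+\frac12V$. By (2.1),
$$q\le-\operatorname{div}Y-|Y|^2+\tfrac12H^2+\tfrac14|V|^2\le-\operatorname{div}Y-|Y|^2+\tfrac12.$$
Multiply by $\varphi^2$, integrate by parts, and use $2\varphi Y\cdot\nabla\varphi-|Y|^2\varphi^2\le|\nabla\varphi|^2$. ∎

## 3. An estimate for positive harmonic functions

**Proposition 3.1.** *Let $U$ be an open subset of a soliton on which (S) holds. Assume that $m\le10$, or that $|A|\le4\sqrt m-1$ on $U$. There is $C=C(m)$ such that, for every $G>0$ with $\Delta G=0$ on $U$ and every nonnegative $\eta\in C_c^\infty(U)$,*
$$\int G\,\big(1+|\nabla\log G|^4\big)\,\eta^4\le C\int G\,|\nabla\eta|^4. \tag{3.1}$$

*Proof.* Put $w=-\log G$ and $b=|\nabla w|$, so that $\Delta w=b^2$. Define
$$\rho=\big(1+a^4+b^4+|\nabla\Phi|^2+|\nabla^2w|^2\big)^{1/4}.$$
Then $1,a,b\le\rho$ and $|\nabla a|,|\nabla b|\le\rho^2$. Set
$$[F]=\int F\,G\,\eta^4,\qquad\mathcal E=\int G\big(\rho^3\eta^3|\nabla\eta|+\rho^2\eta^2|\nabla\eta|^2\big).$$
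We write $x\preceq y$ if $x\le y+C(m)\mathcal E$, and $x\simeq y$ if $|x-y|\le C(m)\mathcal E$. These symbols hide only an additive cutoff error, never a multiplicative constant.

It suffices to prove $[\rho^4]\preceq0$. Indeed, Young's inequality gives $\mathcal E\le\varepsilon[\rho^4]+C_\varepsilon\int G|\nabla\eta|^4$, and (3.1) then follows by absorption.

We abbreviate
$$B_2=[b^2],\qquad B_4=[b^4],\qquad Q=[a^2b^2].$$

**Step 1: integration by parts and stability.** If $Y$ is a smooth vector field with $|Y|\le C(m)\rho^3$, then
$$[\operatorname{div}Y-Y\cdot\nabla w]=\int\eta^4\operatorname{div}(GY)\simeq0. \tag{3.2}$$
Taking first $Y=F\nabla w$ and then $Y=\nabla F$, we obtain
$$[\nabla F\cdot\nabla w]\simeq0,\qquad[\Delta F]\simeq0\qquad\text{for }F\in\{a^2,b^2\}. \tag{3.3}$$

For $\psi\in\{1,a,b\}$, insert $\varphi=G^{1/2}\psi\eta^2$ in (S). By (3.3),
$$[(|A|^2+1)\psi^2]\preceq\big[|\nabla\psi-\tfrac12\psi\nabla w|^2\big]\simeq[|\nabla\psi|^2]+\tfrac14[\psi^2b^2]. \tag{3.4}$$
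The case $\psi=1$, together with $|\nabla H|^2\le2(1+|A|^2)$, gives
$$[1+a^2]\preceq\tfrac14B_2,\qquad[|\nabla H|^2]\preceq\tfrac12B_2. \tag{3.5}$$

**Step 2: Simons' identity.** By (2.1) and (2.3),
$$|\nabla\Phi|^2\le a^4+\tfrac12\Delta a^2+\tfrac12\operatorname{div}(a^2V).$$
Use (3.3), (3.2) with $Y=a^2V$, the inequality $\frac b2\le\frac{b^2}{128}+8$, and (3.5). This gives
$$[|\nabla\Phi|^2]\preceq[a^4]+\tfrac12[a^2b]\preceq[a^4]+\tfrac1{128}Q+2B_2. \tag{3.6}$$

For the rest of this step suppose $m\le10$. Then (3.4) with $\psi=a$, together with (2.4), (3.5) and (3.6), gives
$$[a^4]\preceq\frac{121}{144}\Big([a^4]+\frac Q{128}+4B_2\Big)+\frac Q4.$$
Hence
$$23[a^4]\preceq37Q+484B_2. \tag{3.7}$$
We have $(a^2+a)^2\le\frac{31}{30}a^4+31a^2$, and
$$\frac{31}{30}\cdot\frac{37}{23}=\frac{1147}{690}<\frac53,\qquad\frac{31}{30}\cdot\frac{484}{23}+\frac{31}4<32.$$
So $[(a^2+a)^2]\preceq\frac53Q+32B_2$. By Lemma 2.3,
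$$[|T|^2]\preceq\tfrac53c_mQ+4(m-1)B_2\qquad(m\le10). \tag{3.8}$$

**Step 3: the Bochner and Bianchi identities.** Define the trace-free symmetric tensors
$$N=dw\otimes dw-\frac{b^2}mg,\qquad Z=\nabla^2w-\frac{b^2g-dw\otimes dw}{m-1}.$$
Direct computation gives
$$Z(\nabla w)=\tfrac12\nabla b^2,\qquad Z\cdot N=\tfrac12\nabla b^2\cdot\nabla w,\qquad|N|^2=\frac{m-1}mb^4,$$
$$|\nabla^2w|^2=|Z|^2+\frac{b^4-2Z\cdot N}{m-1},\qquad\frac{\nabla^2G}G=\frac m{m-1}N-Z.$$
Put $W=[|Z|^2]$ and $P=[T\cdot N]$. By (3.3),
$$[Z\cdot N]\simeq0,\qquad[|\nabla^2w|^2]\simeq W+\frac{B_4}{m-1}. \tag{3.9}$$

Since $Z$ is trace-free and $Z(\nabla w)=b\nabla b$, we have $|\nabla b|^2\le\frac{m-1}m|Z|^2$ almost everywhere. So (3.4) with $\psi=b$ gives
$$Q\preceq\Theta:=\frac{m-1}mW+\frac14B_4. \tag{3.10}$$

Bochner's formula reads
$$\tfrac12\Delta b^2=|\nabla^2w|^2+\nabla b^2\cdot\nabla w+\operatorname{Ric}(\nabla w,\nabla w).$$
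With (2.5), (3.3) and (3.9), it yields
$$W+\frac{B_4}{m-1}+(m-1)B_2\preceq P+\frac Qm. \tag{3.11}$$

The Einstein tensor $\mathsf E=\operatorname{Ric}-\frac12\mathrm{Scal}\,g$ is divergence-free, has trace-free part $-T$, and satisfies $|\mathsf E|\le C(m)\rho^2$. Since $G$ is harmonic,
$$\operatorname{div}\big(\mathsf E(\nabla G)\big)=\mathsf E\cdot\nabla^2G=-T\cdot\nabla^2G.$$
Thus (3.2) with $Y=\mathsf E(\nabla w)$ gives
$$[T\cdot Z]\simeq\frac m{m-1}P. \tag{3.12}$$

**Step 4: completing the square.** Let $x,y$ be constants with $\frac m{m-1}x+y=2$. Expanding $0\le[|T-xZ-yN|^2]$ and using (3.9) and (3.12), we get
$$4P\preceq[|T|^2]+x^2W+\frac{m-1}my^2B_4.$$
Inserting this in (3.11),
$$(4-x^2)W+\Big(\frac4{m-1}-\frac{m-1}my^2\Big)B_4+4(m-1)B_2\preceq[|T|^2]+\frac4mQ. \tag{3.13}$$

*Case $m\le10$.* Take $x=\frac85$ and $y=\frac{2(m-5)}{5(m-1)}$. The coefficient of $W$ in (3.13) is $\frac{36}{25}$. The coefficient of $B_4$ is
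$$\frac{100m-4(m-5)^2}{25m(m-1)}=\frac{9m^2+(10-m)(13m-10)}{25m(m-1)}\ge\frac{9m}{25(m-1)}.$$
Hence (3.13), (3.8) and (3.10) give
$$\frac{36m}{25(m-1)}\Theta\preceq\Big(\frac53c_m+\frac4m\Big)Q\preceq\Big(\frac53c_m+\frac4m\Big)\Theta.$$
The difference of the two coefficients is
$$\frac{36m}{25(m-1)}-\frac53c_m-\frac4m=\frac{-17m^2+200m-200}{75m(m-1)}.$$
The numerator is concave in $m$. It equals $132$ at $m=2$ and $100$ at $m=10$, so it is positive for $2\le m\le10$. Therefore $\Theta\preceq0$.

*Case $|A|\le4\sqrt m-1$.* By Lemma 2.3 and (3.5),
$$[|T|^2]\le16mc_m[a^2]\preceq4mc_mB_2\le4(m-1)B_2.$$
Take $x=\frac{2(m-1)}m$ and $y=0$. Then (3.13) and (3.10) give
$$\frac{4(2m-1)}{m^2}W+\frac4{m-1}B_4\preceq\frac{4(m-1)}{m^2}W+\frac1mB_4.$$
Again $\Theta\preceq0$.

**Step 5: conclusion.** In both cases $W\preceq0$, $B_4\preceq0$ and $Q\preceq0$. By (3.5),
$$B_2\le B_4+[1]\preceq\tfrac14B_2,$$
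so $B_2\preceq0$ and $[1]\preceq0$. Next, $[a^4]\preceq0$: this follows from (3.7) in the first case, and from the bound on $a$ in the second. Finally, (3.6) and (3.9) give $[|\nabla\Phi|^2]\preceq0$ and $[|\nabla^2w|^2]\preceq0$. Hence $[\rho^4]\preceq0$. ∎

## 4. Proofs of Theorems 1 and 2

### Set-up on an end

Let $E$ be an end of a complete soliton, relative to the compact set $K$. Choose a nonempty smooth compact domain containing $K$ in its interior. Its complement has finitely many components. Hence $E$ contains a closed, connected, noncompact domain $\Omega$ with smooth, compact, nonempty boundary.

We fix two kinds of smooth cutoff functions with values in $[0,1]$:

- $\zeta$ is defined on $\Omega$, has compact support, and equals $1$ near $\partial\Omega$;
- $\chi_R$ has compact support, equals $1$ on the ball of radius $R$ about a fixed point, and satisfies $|\nabla\chi_R|\le2/R$.

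Let $\mathcal H_0$ be the space of functions in $W^{1,2}(\Omega)$ with zero trace on $\partial\Omega$. By completeness, $C_c^\infty(\operatorname{int}\Omega)$ is dense in $\mathcal H_0$.

**Lemma 4.1.** *$\Omega$ has infinite volume.*

*Proof.* This is the standard monotonicity argument. In $\mathbb R^{m+2}$ we have $|\Delta f|=|H\nu-mf|\le m+1$. On the intrinsic ball $B_r(p)$, the function $F=\frac12|f-f(p)|^2$ therefore satisfies $|\nabla F|\le r$ and $\Delta F\ge m-(m+1)r$.

So $v(r)=\operatorname{Vol}B_r(p)$ satisfies $(m-(m+1)r)v\le rv'$ for almost every $r$, and $e^{(m+1)r}r^{-m}v(r)$ is nondecreasing. Thus all unit balls have volume at least $c(m)>0$. The domain $\Omega$ contains infinitely many disjoint unit balls. ∎

### Proof of Theorem 2

Suppose that (S) holds on $E$. Then $\int\varphi^2\le\int|\nabla\varphi|^2$ on $\mathcal H_0$, so the Dirichlet energy has a minimizer $G$ in $\zeta+\mathcal H_0$. It is harmonic, smooth up to the boundary, and equal to $1$ on $\partial\Omega$. Truncation and the strong maximum principle give $0<G\le1$. Since $G\in L^2(\Omega)$, Lemma 4.1 shows that $G$ is not constant.

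Put $\Gamma=\int_\Omega\nabla G\cdot\nabla\zeta$. If $F\in C^1[0,1]$ and $F(0)=0$, then $F(G)-F(1)\zeta\in\mathcal H_0$. Testing $\Delta G=0$ with this function gives
$$\int_\Omega F'(G)|\nabla G|^2=F(1)\Gamma.$$
The choice $F(t)=t$ shows that $\Gamma>0$.

Let $0<\delta\le1$. Taking $F(t)=(t+\varepsilon)^\delta-\varepsilon^\delta$ and letting $\varepsilon\to0$, we get $\int_\Omega G^{\delta-1}|\nabla G|^2\le\Gamma/\delta$. Now apply $\int\varphi^2\le\int|\nabla\varphi|^2$ to
$$\varphi=(1-\zeta)\big(G^{(1+\delta)/2}-\varepsilon\big)_+\in\mathcal H_0$$
and let $\varepsilon\to0$. This shows that
$$G^{1+\delta}\in L^1(\Omega)\qquad\text{for all }\delta\in(0,1]. \tag{4.1}$$

Put $b=|\nabla\log G|$ and $\chi=(1-\zeta)\chi_R$. Apply Proposition 3.1 with $\eta=\chi G^{\delta/4}$. We have
$$|\nabla\eta|^4\le8G^\delta\big(|\nabla\chi|^4+(\delta/4)^4b^4\chi^4\big).$$
For small $\delta$ the last term can be absorbed, and we obtain
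$$\int_\Omega G^{1+\delta}(1+b^4)\chi^4\le C(m)\int_\Omega G^{1+\delta}|\nabla\chi|^4.$$
First let $R\to\infty$, using (4.1). Then let $\delta\to0$. The result is
$$\int_\Omega G(1+b^4)(1-\zeta)^4\le C(m)\int_\Omega|\nabla\zeta|^4<\infty.$$
Since $|\nabla G|=Gb\le G(1+b^4)$, we conclude that $|\nabla G|\in L^1(\Omega)$.

For large $R$ we have $\chi_R-\zeta\in\mathcal H_0$, and so
$$0<\Gamma=\int_\Omega\nabla G\cdot\nabla\chi_R\le\frac2R\int_\Omega|\nabla G|\longrightarrow0.$$
This contradiction proves the first assertion.

A complete minimal hypersurface of finite index is stable outside a compact set [FC]. That is, $\int(|A|^2+m)\varphi^2\le\int|\nabla\varphi|^2$ there. If it were noncompact, (S) would hold on an end. So for $m\le10$ it is compact, and the test function $\varphi=1$ shows that it is unstable. ∎

### Proof of Theorem 1

Suppose that $H$ does not change sign on the end $E$. By (2.2) and the strong maximum principle, either $H\equiv0$ on $E$ or $|H|>0$ on $E$. In the first case $H\equiv0$ on $M$, by analyticity. In the second case, Lemma 2.4 with $u=|H|$ gives
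$$\int\big(|A|^2+m-\tfrac12\big)\varphi^2\le\int|\nabla\varphi|^2\qquad\text{on }E. \tag{4.2}$$
This implies (S) and contradicts Theorem 2.

In the statement about Hopf solitons, either $M$ is compact and Lemma 2.1 applies, or $M\setminus K$ has an unbounded component and the first part applies. In both cases $\xi\cdot\nu=H=0$. ∎

## 5. Proof of Theorem 3

As in the proof of Theorem 1, it suffices to exclude the case $u:=|H|>0$ on $E$. In that case (4.2) holds. If $|A|\le4\sqrt m-1$ on $E$, this contradicts Theorem 2. So assume that $u\in L^1(E)$, and use the set-up of Section 4.

**Step 1: an auxiliary equation.** Consider the bounded bilinear form
$$\mathcal B(\varphi,\psi)=\int_\Omega\big(\nabla\varphi\cdot\nabla\psi-\psi\,V\cdot\nabla\varphi-\varphi\psi\big)$$
on $\mathcal H_0$. It is coercive, because (2.1) and (4.2) give
$$\mathcal B(\varphi,\varphi)=\int_\Omega\Big(|\nabla\varphi|^2+\big(\tfrac12H^2-1\big)\varphi^2\Big)\ge\frac13\int_\Omega|\nabla\varphi|^2\ge\frac12\int_\Omega\varphi^2.$$

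Let $0\le h\in C_c^\infty(\operatorname{int}\Omega)$. By the Lax–Milgram theorem there is $v\in\mathcal H_0$, smooth up to the boundary, with
$$\Delta_Vv+v=-h,\qquad\|v\|_{W^{1,2}}\le C\|h\|_{L^2}. \tag{5.1}$$
Here $C$ does not depend on $h$. Testing with the negative part of $v$ shows that $v\ge0$.

**Step 2: $v$ and $|\nabla v|$ are integrable.** The symmetric part of $\operatorname{Ric}-\nabla V$ is $(m-1)g-A^2$. So, outside $\operatorname{supp}h$, Bochner's formula gives
$$\tfrac12\Delta_V|\nabla v|^2=|\nabla^2v|^2+(m-2)|\nabla v|^2-|A\nabla v|^2.$$
Put $L=\Delta_V+|A|^2+1$, and let $\psi$ be either $v$ or $|\nabla v|$. Then $L\psi\ge0$ weakly outside $\operatorname{supp}h$; for $|\nabla v|$ this uses Kato's inequality. Also $Lu\le0$, by (2.2).

Choose $t>0$ so that $\psi<tu$ near the compact set $\partial\Omega\cup\operatorname{supp}h$. Put $z=(\psi-tu)_+$, which lies in $L^2(\Omega)$. Test $L(\psi-tu)\ge0$ with $z\chi_R^2$, and integrate the drift term by parts, using $\operatorname{div}V\ge0$ and $|V|\le1$. This gives
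$$\int_\Omega|\nabla(z\chi_R)|^2\le\int_\Omega(|A|^2+1)z^2\chi_R^2+\int_\Omega z^2\big(|\nabla\chi_R|^2+|\nabla\chi_R|\big).$$
Comparing with (4.2),
$$\big(m-\tfrac32\big)\int_\Omega z^2\chi_R^2\le\Big(\frac4{R^2}+\frac2R\Big)\int_\Omega z^2\longrightarrow0.$$
Hence $z=0$, that is, $\psi\le tu$. So $\psi\in L^1(\Omega)$.

**Step 3: the flux.** By (5.1) and (2.1),
$$\operatorname{div}(\nabla v+vV)=-h-(1-H^2)v\le-h.$$
Multiply by $(1-\zeta)\chi_R$, integrate by parts, and let $R\to\infty$ using Step 2. We obtain
$$\int_\Omega(1-\zeta)h\le\int_\Omega|\nabla\zeta|\,(|\nabla v|+v)\le C'\|h\|_{L^2},$$
with $C'$ independent of $h$.

Take $h=(1-\zeta)\chi_r$. Then $h^2\le(1-\zeta)h$, so $\|h\|_{L^2}\le C'$ for every $r$. Thus $\Omega$ has finite volume, contradicting Lemma 4.1. ∎

## 6. Proof of Theorem 4

Put $m=2n$. Let $E=M$ if $M$ is compact. Otherwise let $E$ be an end on which $|A|^2\le m$. With $\beta$ as in Lemma 2.2, define
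$$u=m-a^2+\beta H^2=(m-|A|^2)+\frac3{m+2}H^2.$$
Wherever $|A|^2\le m$, we have $u\ge0$ and $|A|^2+m\ge2a^2$. Also $\beta\ge\frac1{m+2}$. So at such points (2.2), (2.3) and (2.4) give
$$-\tfrac12\Delta_Vu\ge(m-|A|^2)a^2+\beta(|A|^2+m)H^2\ge\tfrac23a^2u. \tag{6.1}$$

**(i) If $u$ vanishes at a point of $E$, the conclusion holds.** By the strong maximum principle, $u\equiv0$ on $E$. So $H=0$ and $|A|^2=m$ on $E$, and hence on $M$ by analyticity.

By [L, CdCK], a minimal hypersurface of $\mathbb S^{m+1}$ with $|A|^2\equiv m$ is locally a piece of a minimal Clifford torus $\mathbb S^k\times\mathbb S^{m-k}$. Such a torus is the zero set in the sphere of a quadratic polynomial. By analyticity, $f(M)$ lies in a single torus. By completeness, $f$ is a Riemannian covering of it.

The unit field $\xi$ is tangent to this torus, so its Euler characteristic vanishes. Since $m$ is even, $k$ is odd.

**(ii) If $|A|^2\le m$ on all of a complete Hopf soliton and $u$ attains its infimum, then $u\equiv0$.** By (6.1), $u$ is constant and $a^2u=0$. If $u>0$, the soliton is totally umbilic, hence a round $m$-sphere. Being compact, it is minimal. Then $\xi$ is a unit tangent field on an even-dimensional sphere, which is impossible.

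Statements (i) and (ii) prove the theorem when $M$ is compact.

**(iii) It remains to exclude the case where $E$ is an end and $u>0$ on $E$.** In this case (6.1) and Lemma 2.4 give
$$\int\big(a^2-\tfrac12\big)\varphi^2\le\int|\nabla\varphi|^2\qquad\text{on }E. \tag{6.2}$$
Let $\ell$ be the lower limit of $u$ at infinity in $E$. Choose a divergent sequence $p_j\in E$ with $u(p_j)\to\ell$. For each $R$, the ball $B_R(p_j)$ lies in $E$ when $j$ is large.

Since $A$ is bounded, on these balls the immersion is locally a graph over discs of a uniform radius, with uniform $C^2$ bounds. Elliptic estimates for the soliton equation bound all higher derivatives. By the standard compactness theorem for immersions with such bounds, a subsequence of $(M,f,p_j)$ converges smoothly, in the pointed sense, to a complete Hopf soliton $(M',f',p')$.

On $M'$ we have $|A|^2\le m$ and $u\ge\ell=u(p')$. By (ii) and (i), $M'$ covers a Clifford torus. So $a^2\equiv m$ on $M'$, and $M'$ has at most quadratic volume growth.

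Inequality (6.2) passes to the limit. Using a linear cutoff on $M'$, it gives
$$\big(m-\tfrac12\big)R^2\operatorname{Vol}B_R(p')\le\operatorname{Vol}B_{2R}(p')\qquad\text{for all }R>0.$$
This is incompatible with polynomial volume growth. ∎
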